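\documentclass[reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the stable De Giorgi conjecture in dimension three]{A short proof that stable solutions of the Allen--Cahn equation in dimension three are one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

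\begin{document}

\begin{abstract}
We give a short proof of the recent theorem that bounded stable solutions of the Allen--Cahn equation in $\R^3$ are one-dimensional. Besides textbook facts, it uses only Modica's gradient bound and the existence of a positive solution of the linearized equation. It does not use the Wang--Wei regularity theory for transition layers.
\end{abstract}

\maketitle

\section{Introduction}

The stationary Allen--Cahn equation
\begin{equation}\label{eq:AC}
 -\Delta u+W'(u)=0,\qquad W(t)=\tfrac14(1-t^2)^2,
\end{equation}
describes two phases, $u=\pm1$, separated by a diffuse interface. Its solutions are the critical points of $\int\frac12|\nabla u|^2+W(u)$. A solution in $\R^n$ is called \emph{stable} when
\begin{equation}\label{eq:stable}
 \int_{\R^n}\bigl(|\nabla\xi|^2+W''(u)\xi^2\bigr)\geq0\qquad\text{for all }\xi\in C^1_c(\R^n).
\end{equation}
The stable solutions in $\R^3$ were classified in September 2026. This paper gives a simpler proof of that classification.

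\subsection{De Giorgi's conjecture and stable solutions}

De Giorgi \cite{DG} asked whether bounded solutions of \eqref{eq:AC} that increase in one direction depend on a single variable when $n\leq8$. This was shown for $n=2$ by Ghoussoub and Gui \cite{GG}, and for $n=3$ by Ambrosio and Cabr\'e \cite{AC}. Savin \cite{Savin} proved it for $n\leq8$ when the limits in the monotone direction are $\pm1$. It fails for $n\geq9$ \cite{DPKW}.

The stable version of the conjecture replaces monotonicity by \eqref{eq:stable} and concerns $n\leq7$; it fails for $n\geq8$ \cite{PW}. Its three-dimensional case was proved independently by Liu, Luo, Wang, Wei, Wei and Wu \cite{LLWWWW} and by Chan, Fern\'andez-Real, Figalli, Florit-Simon and Serra \cite{CFFFS}. A manuscript of OpenAI \cite{OAI} treats all $n\leq7$.

\subsection{The analogy with minimal surfaces}

Complete two-sided stable minimal surfaces in $\R^3$ are planes \cite{dCP,FCS,Pog}. In Pogorelov's proof, stability bounds the area of intrinsic balls quadratically, and a logarithmic cutoff then forces the curvature to vanish.

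To imitate this for \eqref{eq:AC}, one must turn \eqref{eq:stable} into an inequality on the zero set of $u$, whose sheets interact. Both \cite{LLWWWW} and \cite{CFFFS} control the interaction through the theory of Wang and Wei \cite{WW}. That theory reduces the equation to a Toda system and yields sharp curvature, separation and approximation estimates far from a ``bad set''. It is by far the longest part of either proof, and we show that it can be dispensed with.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $u:\R^3\to(-1,1)$ be a classical solution of \eqref{eq:AC} that satisfies \eqref{eq:stable}. Then
\[
 u(x)=\tanh\Bigl(\frac{e\cdot x-t_0}{\sqrt2}\Bigr)\qquad\text{for some }e\in\mathbb S^2,\ t_0\in\R .
\]
\end{thm}

After rescaling, write $u=\tanh\psi$. Modica's bound says that the \emph{defect} $w=1-|\nabla\psi|^2$ is nonnegative, and we must show that it vanishes. The proof rests on three points.
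\begin{itemize}
\item Along the normal line through a zero $y$ we have $|\psi|\leq|t|$, whatever other sheets the line crosses. So the potential in \eqref{eq:stable} lies below that of the one-dimensional solution. Testing with the one-dimensional ground state gives the Gauss curvature at $y$ and an extra gain of order $w(y)$.
\item Every error on that line is bounded by a power of $w(y)$, at the same point $y$, and can be charged to this gain. We therefore never need to locate the neighboring sheets, or to know that the curvature decays away from the bad set.
\item All integrals carry a slowly decaying exponential weight. This lets us treat the whole bad set at once, without isolating a bounded part of it.
\end{itemize}

As in \cite{LLWWWW,CFFFS}, the theorem has the following consequence.

\begin{cor}
Every classical solution $u:\R^4\to(-1,1)$ of \eqref{eq:AC} with $\partial_{x_4}u>0$ is one-dimensional.
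\end{cor}

\begin{proof}
The limits of $u$ as $x_4\to\pm\infty$ are stable solutions in $\R^3$. By the strong maximum principle and Theorem~\ref{thm:main}, each is a constant $\pm1$ or a planar transition, hence a minimizer. A monotone solution with minimizing limits is a minimizer \cite[Theorem~1.3]{JM}, and minimizers in dimension at most seven are one-dimensional \cite[Theorem~2.3]{Savin}.
\end{proof}

\subsection{Related works}

The global scheme is due to Chan, Fern\'andez-Real, Figalli and Serra \cite[Section~10]{CFFS}, who devised it for the free boundary Allen--Cahn problem. It consists in counting bad balls, bounding intrinsic area by that count, and concluding with a logarithmic cutoff.

From \cite{LLWWWW} we take the definition of the bad set through $w$ and the pair of test functions: $1-u^2$ near the bad set, and the one-dimensional profile far from it. Modica's bound is used there as well to control the potential. From \cite{CFFFS} we take the device of pulling a positive solution of the linearized equation back to the normal bundle and adding two identities with complementary weights. The Jacobi field proof of the area bound also follows \cite{CFFFS}.

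The pointwise bounds \eqref{eq:defect}, and the use of the massive Green kernel to obtain exponential rates, appear in Long and Zou \cite[Section~6]{LZ}. They credit their framework to \cite{OAI}, including a lifted stability form and a gluing of neighboring sheets. The proof in \cite{OAI} reaches dimension seven through a classification at finite density, a regularity theory derived from it, and curvature moment estimates. Finally, it is known from the study of quantum layers that a transverse ground state produces the Gauss curvature \cite{DEK,KK}.

We claim none of these devices as new. Our contribution is to show that the pointwise estimates on $w$ alone yield the geometric inequality of Proposition~\ref{prop:stab}, and with it the theorem. No result of the papers named in this subsection is used without proof.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the outside tools and proves the estimates on $w$. Section~\ref{sec:bad} introduces the bad set and the weight. Section~\ref{sec:stab} transfers stability to the zero set, and Section~\ref{sec:proof} concludes. Appendix~\ref{sec:area} contains the area comparison.

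\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $u$ be as in Theorem~\ref{thm:main}; it is smooth. From now on we replace $u(x)$ by $u(\sqrt2x)$, and set
\[
 \psi=\operatorname{artanh}u,\qquad q=1-u^2,\qquad w=1-|\nabla\psi|^2,\qquad M=D^2\psi,\qquad \Sigma=\{u=0\}.
\]
The equation becomes $\Delta u=-2uq$, and stability says that $-\cL\geq0$, where
\[
 \cL=\Delta-4+6q .
\]
Our goal is to show that $\psi$ is affine with $|\nabla\psi|=1$. We also set
\[
 p(t)=\cosh^{-2}t,\qquad \sigma=\int_\R p^2\,dt,
\]
so that $q=p(\psi)$, $p''=4p-6p^2$ and $e^{-2|t|}\leq p(t)\leq4e^{-2|t|}$. The letters $c,C$ denote positive universal constants.

From $\nabla u=q\nabla\psi$ and $\nabla q=-2uq\nabla\psi$ one computes
\begin{equation}\label{eq:basic}
 \Delta\psi=-2uw,\qquad \cL q=2q^2w .
\end{equation}
Bochner's formula then gives $\Delta w=-2|M|^2+4qw(1-w)+4u\nabla\psi\cdot\nabla w$. The drift term cancels in $\Delta(qw)$, leaving
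\begin{equation}\label{eq:qw}
 (4-\Delta)(qw)=2q|M|^2+2q^2w(1+w).
\end{equation}

\subsection{Known tools}

We use interior elliptic estimates \cite{GT} and the following facts.
\begin{enumerate}
\item[(T1)] \emph{Modica's bound} \cite{Modica}. Bounded entire solutions of \eqref{eq:AC} satisfy $\frac12|\nabla u|^2\leq W(u)$. In our notation, $0\leq w\leq1$.
\item[(T2)] \emph{Positive solutions} \cite[Theorem~1]{FCS}. If $V$ is smooth and $-\Delta+V\geq0$ on $C_c^\infty(\R^3)$, then $\Delta h=Vh$ has a positive solution on $\R^3$.
\item[(T3)] \emph{Harnack's inequality and the gradient estimate} \cite{GT}. If $f>0$ and $|\Delta f|\leq Cf$ in $\R^3$, then $|\nabla f|\leq C'f$, with $C'$ depending only on $C$.
\end{enumerate}
Fix $h>0$ with $\cL h=0$ and put $Y=\nabla\log h$. Then
\begin{equation}\label{eq:Y}
 \dv Y+|Y|^2=4-6q,\qquad |Y|\leq C .
\end{equation}
Stability will be used only through \eqref{eq:Y}, in the following form.

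\begin{lem}[Flux inequality]\label{lem:flux}
Let $\cN$ be a Riemannian three-manifold with a local isometry into $\R^3$, and pull $q$ and $Y$ back to $\cN$. For a smooth $f>0$ on $\cN$, set $V_f=f^2Y-f\nabla f$. If $b\geq0$ and $\eta$ are locally Lipschitz and $b\eta^2$ has compact support, then
\[
 \int_\cN b\eta^2f\cL f\leq\int_\cN bf^2|\nabla\eta|^2+\int_\cN\eta^2\,V_f\cdot\nabla b .
\]
\end{lem}

\begin{proof}
By \eqref{eq:Y}, $\dv V_f=-f\cL f-f^{-2}|V_f|^2$. Multiply by $b\eta^2$, integrate by parts, and use $2\eta V_f\cdot\nabla\eta-\eta^2f^{-2}|V_f|^2\leq f^2|\nabla\eta|^2$.
\end{proof}

\subsection{Estimates on the defect}

\begin{lem}\label{lem:defect}
Either $\psi$ is affine with $|\nabla\psi|=1$, or $w>0$ everywhere. In the second case
\begin{gather}
 |M|^2+|\nabla w|\leq Cw,\label{eq:defect}\\
 (qw)(x)\leq Ce^{\frac94|x-x'|}(qw)(x')\qquad\text{for all }x,x'\in\R^3.\label{eq:rate}
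\end{gather}
\end{lem}

\begin{proof}
Since $|\nabla\psi|\leq1$, interior $W^{2,s}$ and Schauder estimates for $\Delta\psi=-2u(1-|\nabla\psi|^2)$ give $|M|\leq C$. Thus $qw$ and the right side $S\geq0$ of \eqref{eq:qw} are bounded, and therefore
\[
 qw=\Gamma*S,\qquad \Gamma(x)=\frac{e^{-2|x|}}{4\pi|x|}.
\]
If $w$ vanishes at one point, then $S\equiv0$, so $M\equiv0$ and $w\equiv0$. Assume now that $w>0$. As $|\nabla\log q|\leq2$, the same formula gives
\begin{equation}\label{eq:L2}
 \int_{B_1(x)}|M|^2\leq Cw(x).
\end{equation}

Next, consider $\Delta M=-2D^2(uw)$. We have $|\nabla w|\leq2|M|$ and $|D^2w|\leq2|\nabla M|+2|M|^2$, while \eqref{eq:basic} gives
\[
 wD^2u=qwM+q\,\Delta\psi\,\nabla\psi\otimes\nabla\psi .
\]
Hence $|\Delta M|\leq C(|M|+|\nabla M|)$, and so $\Delta|M|^2\geq-C|M|^2$. The mean value inequality for subsolutions and \eqref{eq:L2} yield $|M|^2\leq Cw$. Now \eqref{eq:qw} gives $|\Delta(qw)|\leq Cqw$, so $|\nabla w|\leq Cw$ by (T3).

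In particular, $qw\geq c\,(qw)(x)$ on $\overline B_1(x)$. Since $(4-\Delta)(qw)\geq0$, the maximum principle gives $qw\geq c\,(qw)(x)\,\Gamma(\cdot-x)$ outside this ball. This implies \eqref{eq:rate}.
\end{proof}

\begin{lem}\label{lem:decay}
The set $\Sigma$ is nonempty, and $q^2\leq Ce^{-\frac{19}5\dist(\cdot,\Sigma)}$.
\end{lem}

\begin{proof}
We first claim that $u(x)\geq c$ whenever $u>0$ in $B_5(x)$. Otherwise Harnack's inequality gives $u\leq\frac12$ in $B_4(x)$, so $-\Delta u\geq\frac32u$ there. This is impossible, because the first Dirichlet eigenvalue of $B_4$ is $\pi^2/16$.

Suppose now that $u>0$ in $B_{R+5}(x)$, and minimize $\psi+\frac{19}{20}(\kappa^2+|\cdot-x|^2)^{1/2}$ over $\overline B_R(x)$. At an interior minimum we would have
\[
 u\geq c,\qquad w\geq1-\bigl(\tfrac{19}{20}\bigr)^2,\qquad 2uw=-\Delta\psi\leq3/\kappa,
\]
which fails for a large universal $\kappa$. So the minimum is on the boundary, and $\psi(x)\geq\frac{19}{20}R-\kappa$. The same applies to $-u$. Hence $\Sigma\neq\varnothing$ and $|\psi|\geq\frac{19}{20}\dist(\cdot,\Sigma)-C$. It remains to use $q^2\leq16e^{-4|\psi|}$.
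\end{proof}

\section{The bad set and its weighted count}\label{sec:bad}

From here on we assume that $w>0$, and seek a contradiction. We use three parameters, chosen in this order: a small $\delta$, a large $L$ depending on $\delta$, and $\Lambda\geq20L$. The constants $c,C$ depend on none of them.

\begin{defn}[Bad set]
Pick $y_0\in\Sigma$, and fix $0<\delta\leq w(y_0)$ smaller than a suitable universal constant. Set
\[
 \cX=\{y\in\Sigma:w(y)\geq\delta\},\qquad \Sigma'=\Sigma\setminus\cX,\qquad \cD=\dist(\cdot,\cX).
\]
The set $\cX$ is closed, and it is nonempty because it contains $y_0$.
\end{defn}

On $\Sigma'$ we have $|\nabla\psi|\geq\frac12$, so $\Sigma'$ is a smooth surface with unit normal $\nu=\nabla\psi/|\nabla\psi|$. Let $A=D\nu|_{T\Sigma'}$, $H=\operatorname{tr}A$ and $K=\det A$, and write $K=K_+-K_-$. Since $\Delta\psi=0$ on $\Sigma$ and $M\nabla\psi=-\frac12\nabla w$, we have
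\[
 A=\frac{M|_{T\Sigma'}}{|\nabla\psi|},\qquad H=-\frac{M(\nu,\nu)}{|\nabla\psi|}=\frac{\partial_\nu w}{2|\nabla\psi|^2}.
\]
By \eqref{eq:defect},
\begin{equation}\label{eq:curv}
 |A|^2+|K|+|H|\leq Cw,\qquad K_+\leq\tfrac14H^2\leq Cw^2\qquad\text{on }\Sigma'.
\end{equation}
As $|M|\leq C$, near each $y\in\Sigma'$ the set $\Sigma$ is a Lipschitz graph of universal size. Thus there is a universal $r_0\in(0,1)$ with the following property: $\Sigma\cap B_{r_0}(y)$ has area at most $C$, and each of its points is joined to $y$ by a path in $\Sigma$ of length at most $1$.

\begin{defn}[Weight and count]
Let $\cZ$ be a maximal $1$-separated subset of $\cX$, and set
\[
 \omega(x)=e^{-|x|/\Lambda^4},\qquad N=\sum_{z\in\cZ}\omega(z)\in(0,\infty).
\]
\end{defn}

For $L$ large, the weight satisfies
\begin{equation}\label{eq:omega}
 |\nabla\omega|\leq\Lambda^{-4}\omega,\qquad \omega(x)\leq1.01\,\omega(x')\quad\text{if }|x-x'|\leq2\Lambda .
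\end{equation}
The set $\{\cD\leq r\}$ is covered by the balls $B_{r+1}(z)$, $z\in\cZ$, and $\Sigma'$ has area at most $C$ in every unit ball. Therefore
\begin{equation}\label{eq:cubic}
 \int_{\{\cD\leq r\}}\omega+\int_{\Sigma'\cap\{\cD\leq r\}}\omega\leq Cr^3N\qquad\text{for }1\leq r\leq\Lambda .
\end{equation}
Here and below, integrals over subsets of $\Sigma'$ are taken with respect to area.

\section{A geometric form of stability}\label{sec:stab}

\begin{defn}[Normal coordinates]
For $y\in\Sigma'$ let $\ell(y)=\log(1/w(y))$ and $F(y,t)=y+t\nu(y)$. Define
\[
 \cN=\{(y,t)\in\Sigma'\times\R:|t|<\ell(y)/3\},\qquad \cN_0=\{(y,t)\in\Sigma'\times\R:|t|<\ell(y)/5\},
\]
and the cutoff
\[
 \theta(y,t)=\min\bigl\{1,(\ell(y)/3-1-|t|)_+\bigr\}.
\]
\end{defn}

We take $\delta$ so small that $\ell\geq15$; then $\theta=1$ on $\cN_0$. By \eqref{eq:curv}, $|t||A|\leq C\ell\sqrt w$ on $\cN$. So, for $\delta$ small, $(\mathrm{Id}+tA)^{-1}$ is within $0.01$ of the identity on $\cN$, and the Jacobian
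\[
 J=\det(\mathrm{Id}+tA)=1+tH+t^2K
\]
is within $0.01$ of $1$. Thus $F$ is a local diffeomorphism on $\cN$, though it need not be injective.

We give $\cN$ the pulled-back metric, whose volume element is $J\,dt\,d\mathcal H^2(y)$. On $\cN$, ambient functions are evaluated at $F(y,t)$ unless another argument is shown. Functions on $\Sigma'$ are evaluated at $y$, and $p$ means $p(t)$. By \eqref{eq:defect}, $|\nabla\theta|\leq C$.

Applying \eqref{eq:rate} with $x\in\cX$ and $x'=y$ gives $w(y)\geq c\delta e^{-\frac94\cD(y)}$. If $L$ is large in terms of $\delta$, it follows that
\begin{equation}\label{eq:length}
 \tfrac13\ell(y)\leq\tfrac34\cD(y)+\tfrac14L .
\end{equation}
For $(y,t)\in\cN$, this has three consequences:
\begin{enumerate}
\item[(a)] if $\cD(y)>9L$, then $\cD(F(y,t))>2L$;
\item[(b)] if $\cD(y)\leq L/4$, then $\cD(F(y,t))<L$;
\item[(c)] if $\cD(y)\leq\Lambda$, then $|t|\leq\Lambda$, so \eqref{eq:omega} compares $\omega(F(y,t))$ with $\omega(y)$.
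\end{enumerate}

\subsection{Estimates along normal lines}

\begin{lem}\label{lem:normal}
The following hold on $\cN$.
\begin{enumerate}
\item[(i)] $q\geq p$. Moreover, $q\geq p+c\,w(y)$ when $\frac12\leq t\leq1$.
\item[(ii)] $|\psi-t|+|\nabla\psi-\nu|\leq Cw(y)e^{9|t|/2}$.
\item[(iii)] $F$ is injective on $\cN_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (T1), $|\psi|\leq|t|$, so $q=p(\psi)\geq p(t)$. For $0\leq t\leq1$, \eqref{eq:defect} gives $|\nabla\psi|\leq1-c\,w(y)$. Hence $|\psi|\leq t-c\,w(y)$ for $\frac12\leq t\leq1$, and the second claim follows.

(ii) Let $m=w(y)e^{9|t|/2}$. Since $q(y)=1$ and $q\geq p\geq e^{-2|t|}$, \eqref{eq:rate} gives $w\leq Cm$. By \eqref{eq:defect}, $|M|\leq C\sqrt m$ and $|\nabla w|\leq Cm$. At $t=0$ we have $|\nabla\psi-\nu|\leq w(y)$, so integrating $\partial_t\nabla\psi=M\nu$ gives $|\nabla\psi-\nu|\leq C\sqrt m$. This bound improves itself, because
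\[
 |M\nu|\leq|M\nabla\psi|+|M|\,|\nabla\psi-\nu|=\tfrac12|\nabla w|+|M|\,|\nabla\psi-\nu|\leq Cm .
\]
Integrating again gives $|\nabla\psi-\nu|\leq Cm$, and one more integration gives $|\psi-t|\leq Cm$.

(iii) On $\cN_0$ we have $m\leq w(y)^{1/10}$. So if $x=F(y,t)$ with $(y,t)\in\cN_0$, then for $\delta$ small
\[
 \bigl|y-\bigl(x-\psi(x)\nabla\psi(x)\bigr)\bigr|=|\psi(x)\nabla\psi(x)-t\nu(y)|\leq C\ell(y)\,w(y)^{1/10}\leq\tfrac12 .
\]
Thus two preimages $(y,t),(y',t')\in\cN_0$ of $x$ satisfy $|y-y'|\leq1$. Since $\psi(y)=\psi(y')=0$, Taylor's formula and \eqref{eq:defect} give $|\nu(y)\cdot(y-y')|\leq C\sqrt{w(y)}\,|y-y'|^2$, and likewise with $y$ and $y'$ exchanged. For $\delta$ small, therefore,
\[
 |y-y'|^2=\bigl(t'\nu(y')-t\nu(y)\bigr)\cdot(y-y')\leq\tfrac12|y-y'|^2 .
\]
Hence $y=y'$ and $t=t'$.
\end{proof}

We will apply Lemma~\ref{lem:flux} to $q$ on $\R^3$ and to $p$ on $\cN$. The two fluxes are
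\begin{equation}\label{eq:fluxes}
 V_q=p(\psi)^2\bigl(Y+2\tanh(\psi)\,\nabla\psi\bigr),\qquad V_p=p(t)^2\bigl(Y+2\tanh(t)\,\nu\bigr).
\end{equation}
In particular, $|V_q|\leq Cq^2$ and $|V_p|\leq Cp^2$. The next lemma shows that they nearly cancel, up to the error
\[
 \cE=\frac1L\int_{\Sigma'\cap\{\cD\leq9L\}}w^{3/4}\omega+\frac NL .
\]

\begin{lem}[Matching of the fluxes]\label{lem:match}
Let $G$ be a measurable vector field on $\R^3$ that vanishes outside $\{L\leq\cD\leq2L\}$ and satisfies $|G|\leq\omega/L$. Then
\[
 \Bigl|\int_{\R^3}V_q\cdot G-\int_\cN\theta^2\,V_p\cdot G\Bigr|\leq C\cE .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:normal}(iii), the difference equals
\[
 \int_{\cN_0}(V_q-V_p)\cdot G-\int_{\cN\setminus\cN_0}\theta^2\,V_p\cdot G+\int_{\R^3\setminus F(\cN_0)}V_q\cdot G .
\]
By (a) and (c), only points with $\cD(y)\leq9L$ contribute to the first two integrals, and there $|G|\leq C\omega(y)/L$. On $\cN_0$, \eqref{eq:fluxes} and Lemma~\ref{lem:normal}(ii) give
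\[
 |V_q-V_p|\leq Cp^2\,w(y)e^{9|t|/2}\leq Cw(y)e^{|t|/2}.
\]
Both integrals are then at most $C\cE$, since
\[
 \int_{|t|<\ell/5}w(y)e^{|t|/2}\,dt\leq Cw(y)^{9/10},\qquad \int_{|t|\geq\ell/5}p^2\,dt\leq Cw(y)^{4/5}.
\]

For the third integral, take $x\notin F(\cN_0)$ with $L\leq\cD(x)\leq2L$, and let $y$ be a nearest point to $x$ in $\Sigma$. Then $|x-y|\leq2L$ and $\cD(y)\leq4L$.

If $y\in\cX$, then $\dist(x,\Sigma)\geq L$. By Lemma~\ref{lem:decay} and \eqref{eq:cubic}, such points contribute at most $CL^{-1}e^{-3L}L^3N\leq C\cE$.

If $y\in\Sigma'$, then $x=F(y,t)$ with $|t|=\dist(x,\Sigma)\geq\ell(y)/5$. For every $t\in\R$ we have $|J|\leq C(1+t^2)$. By Lemma~\ref{lem:decay} and the area formula, such points contribute at most
\[
 \frac CL\int_{\Sigma'\cap\{\cD\leq4L\}}\omega\int_{|t|\geq\ell/5}(1+t^2)e^{-\frac{19}5|t|}\,dt
 \leq\frac CL\int_{\Sigma'\cap\{\cD\leq4L\}}\omega\,e^{-\frac34\ell}\leq C\cE. \qedhere
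\]
\end{proof}

\subsection{The inequality on the zero set}

\begin{prop}\label{prop:stab}
Let $L$ be large enough in terms of $\delta$, and let $\Lambda\geq20L$. Let $\varphi:\Sigma'\to[0,1]$ be Lipschitz for the intrinsic distance, with $\varphi=1$ on $\{\cD\leq9L\}$ and $\varphi=0$ on $\{\cD\geq\Lambda\}$. Then
\begin{equation}\label{eq:stab}
 c\,\delta N+\int_{\Sigma'\cap\{\cD\geq2L\}}K_-\varphi^2\omega\leq\frac32\int_{\Sigma'}|\nabla\varphi|^2\omega .
\end{equation}
\end{prop}

\begin{proof}
We split the weight into an inner and an outer part. Set
\[
 \chi=\min\{1,(2-\cD/L)_+\},\qquad a=\chi\omega,\qquad b=(1-\chi)\omega,\qquad \eta=\varphi\theta .
\]

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:step1}
 2\int_{\R^3}aq^3w+\int_\cN b\eta^2p\,\cL p\leq\int_\cN bp^2|\nabla\eta|^2+C\cE .
\end{equation}
Apply Lemma~\ref{lem:flux} on $\R^3$ with $(q,a,1)$ in place of $(f,b,\eta)$, and on $\cN$ with $(p,b,\eta)$. To justify this, first replace $\omega$ by $(\omega-s)_+$ with $s>0$. The supports are then compact; on $\cN$ this uses (b) and (c). We may let $s\downarrow0$ by dominated convergence and \eqref{eq:cubic}.

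Add the two inequalities. Since $q\cL q=2q^3w$ by \eqref{eq:basic}, we obtain \eqref{eq:step1} with $C\cE$ replaced by
\[
 \int_{\R^3}V_q\cdot\nabla a+\int_\cN\eta^2\,V_p\cdot\nabla b .
\]
Put $G=\omega\nabla\chi$, so that $\nabla a=G+\chi\nabla\omega$ and $\nabla b=-G+(1-\chi)\nabla\omega$. By (a), $\varphi(y)=1$ whenever $G(F(y,t))\neq0$. So Lemma~\ref{lem:match} bounds the sum of the two terms containing $G$ by $C\cE$. By \eqref{eq:omega}, \eqref{eq:cubic} and (c), the terms containing $\nabla\omega$ are at most $C\Lambda^{-4}\Lambda^3N\leq C\cE$.

\medskip\noindent\textbf{Step 2.} We integrate in $t$. Fix $y\in\Sigma'$ with $\cD(y)\leq\Lambda$, and let $\beta(y)=\Lambda^{-4}+L^{-1}\mathbf 1_{\{\cD(y)\leq9L\}}$. We claim that
\begin{align}
 \int b\theta^2p\,\cL p\;J\,dt&\geq\sigma b(y)K_-+c\,w(y)\int_{1/2}^1b\,dt-C\omega(y)w(y)\bigl(w(y)+\beta(y)\bigr),\label{eq:gain}\\
 \int bp^2|\nabla\eta|^2J\,dt&\leq\omega(y)\Bigl(\tfrac32\sigma|\nabla\varphi|^2+Cw(y)^{4/3}\varphi^2\Bigr).\label{eq:cost}
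\end{align}
On $\cN$ we have $\Delta p=p''+p'\,\partial_tJ/J$. Together with $p''=4p-6p^2$, this gives the identity
\begin{equation}\label{eq:key}
 p\,\cL p\;J=6(q-p)p^2J+pp'\,(H+2tK).
\end{equation}
By Lemma~\ref{lem:normal}(i), the first term on the right is nonnegative for all $t$, and it is at least $c\,w(y)$ for $\frac12\leq t\leq1$. This produces the middle term of \eqref{eq:gain}.

The second term in \eqref{eq:key} has size at most $Cw(y)(1+|t|)p^2$, by \eqref{eq:curv}. By (a) and (c), $|b-b(y)|\leq C|t|\omega(y)\beta(y)$. So we may replace $b$ by $b(y)$ in this term at a cost of $C\omega(y)w(y)\beta(y)$. Now $\theta$ is even in $t$ and equals $1$ for $|t|\leq\ell/3-2$, while $\int_\R2tpp'\,dt=-\sigma$. Hence
\[
 \int\theta^2pp'\,(H+2tK)\,dt=-K\bigl(\sigma+O(\ell\,w(y)^{4/3})\bigr)\geq\sigma K_--Cw(y)^2,
\]
where we used \eqref{eq:curv} again. This proves \eqref{eq:gain}.

For \eqref{eq:cost}, we use
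\[
 |\nabla\eta|^2\leq\tfrac65|(\mathrm{Id}+tA)^{-1}\nabla\varphi|^2+6\varphi^2|\nabla\theta|^2,\qquad bJ\leq(1.01)^2\omega(y).
\]
The function $|\nabla\theta|$ is bounded and vanishes for $|t|<\ell/3-2$, and $\int_{|t|\geq\ell/3-2}p^2\,dt\leq Cw(y)^{4/3}$. Since $\frac65(1.01)^4<\frac32$, \eqref{eq:cost} follows.

\medskip\noindent\textbf{Step 3.} We absorb the errors. The inner term has the two lower bounds
\[
 \int_{\R^3}aq^3w\geq c\,\delta N,\qquad \int_{\R^3}aq^3w\geq c\int_{\Sigma'}w(y)\int_{1/2}^1a\,dt .
\]
The first comes from the disjoint balls $B_{1/2}(z)$, $z\in\cZ$, on which $a=\omega$, $q\geq c$, and $w\geq c\delta$ by \eqref{eq:defect}. The second follows from Lemma~\ref{lem:normal}(iii) and \eqref{eq:defect}.

Insert these bounds, \eqref{eq:gain} and \eqref{eq:cost} in \eqref{eq:step1}. Recall that $a+b=\omega$ and $\varphi\leq1$, and note that $\int_{\Sigma'}w\beta\varphi^2\omega\leq C\cE$ by \eqref{eq:cubic}. For a universal $c_1>0$ we obtain
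\[
 c_1\delta N+c_1\int_{\Sigma'}w\varphi^2\omega+\sigma\int_{\Sigma'}bK_-\varphi^2
 \leq\frac32\sigma\int_{\Sigma'}|\nabla\varphi|^2\omega+C\int_{\Sigma'}w^{4/3}\varphi^2\omega+C\cE .
\]
Since $w<\delta$ on $\Sigma'$, we have $Cw^{4/3}\leq\frac12c_1w$ there when $\delta$ is small. Young's inequality gives $CL^{-1}w^{3/4}\leq\frac12c_1w+C'L^{-4}$. As $\varphi=1$ on $\{\cD\leq9L\}$, \eqref{eq:cubic} then yields
\[
 C\cE\leq\frac{c_1}2\int_{\Sigma'}w\varphi^2\omega+\frac{C''N}L .
\]
Choosing $L\geq2C''/(c_1\delta)$, we absorb all the errors. Since $b=\omega$ on $\{\cD\geq2L\}$, this proves \eqref{eq:stab}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now run Pogorelov's argument, measuring distance from a discrete set that surrounds $\cX$.

\begin{defn}[Intrinsic distance]
Let $\cP$ be a maximal $r_0$-separated subset of $\Sigma\cap\{\cD=9L\}$, with $r_0$ as in Section~\ref{sec:bad}. Let $d$ be the intrinsic distance to $\cP$ in $\Sigma'$, with $d=+\infty$ on components that do not meet $\cP$.
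\end{defn}

The choice of $r_0$, and \eqref{eq:cubic} applied to the disjoint balls $B_{r_0/2}(z)$, $z\in\cP$, give
\begin{equation}\label{eq:net}
 d\leq1\quad\text{on }\Sigma\cap\{\cD=9L\},\qquad \sum_{z\in\cP}\omega(z)\leq CL^3N .
\end{equation}
Also $\cD\leq9L+d$, so $d\leq\Lambda/2$ implies $\cD<\Lambda$.

\begin{lem}[Area and curvature]\label{lem:area}
There is a measurable set $U\subset\Sigma\cap\{\cD>8L\}$ that contains almost every point of $\Sigma\cap\{\cD>9L,\ d<\infty\}$, and for which $\Theta(r)=\int_{U\cap\{d<r\}}\omega$ satisfies
\[
 \Theta(r)\leq CL^3Nr^2+\frac35\int_UK_-\,(r-d)_+^2\,\omega\qquad\text{for }0<r\leq\Lambda/2 .
\]
\end{lem}

This is the classical comparison in geodesic polar coordinates; the details are in Appendix~\ref{sec:area}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:defect}, it suffices to rule out $w>0$. In that case fix $\delta$ and $L$ as above, and take $\Lambda=2^{k+6}\geq20L$, with $k$ a large integer.

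Let $f:[0,\infty]\to[0,1]$ be Lipschitz and piecewise smooth, with $f=1$ on $[0,1]$ and $f=0$ on $[\Lambda/2,\infty]$. Define $\varphi=1$ on $\Sigma'\cap\{\cD\leq9L\}$ and $\varphi=f(d)$ on the rest of $\Sigma'$. By \eqref{eq:net} the two definitions agree on $\{\cD=9L\}$, so $\varphi$ is admissible in Proposition~\ref{prop:stab}. Moreover, $\varphi\geq f(d)$, and $|\nabla\varphi|\leq|f'(d)|\mathbf 1_U$ almost everywhere. Hence
\begin{equation}\label{eq:radial}
 c\,\delta N+\int_UK_-f(d)^2\omega\leq\frac32\int_Uf'(d)^2\omega .
\end{equation}

\medskip\noindent\textbf{Step 1.} Area growth. For $32\leq r\leq\Lambda/2$, take $f(s)=\min\{1,(r-s)_+/(r-1)\}$. Then $(r-s)_+\leq rf(s)$, so Lemma~\ref{lem:area} and \eqref{eq:radial} give
\[
 \Theta(r)\leq CL^3Nr^2+\frac9{10}\Bigl(\frac{32}{31}\Bigr)^2\Theta(r).
\]
The last coefficient is less than $1$, and $\Theta(r)$ is finite by \eqref{eq:cubic}. Therefore $\Theta(r)\leq CL^3Nr^2$.

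\medskip\noindent\textbf{Step 2.} Logarithmic cutoff. Take $f=1$ on $[0,32]$ and $f(s)=\bigl(1-k^{-1}\log_2(s/32)\bigr)_+$ for $s\geq32$. By \eqref{eq:radial} and Step 1,
\[
 c\,\delta N\leq\frac C{k^2}\sum_{i=5}^{k+4}4^{-i}\,\Theta(2^{i+1})\leq\frac{CL^3N}k .
\]
The number $N$ depends on $k$, but it is positive and finite, so it cancels. We are left with $c\,\delta\leq CL^3/k$, which is false for $k$ large.

Hence $\psi$ is affine with $|\nabla\psi|=1$. Undoing the rescaling gives the theorem.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:area}}\label{sec:area}

Let $y\in\Sigma$ satisfy $\cD(y)>9L$ and $d(y)<\infty$. Suppose a path from $\cP$ to $y$ leaves $\{\cD\geq9L-2\}$. Then it has length at least $2$ before its last visit to $\{\cD=9L\}$, so by \eqref{eq:net} it can be shortened by at least $1$. Nearly minimizing paths therefore stay in $\Sigma\cap\{\cD\geq9L-2\}$, which is closed in $\R^3$ and contained in $\Sigma'$. By compactness, $y$ is joined to $\cP$ by a minimizing geodesic in this set.

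For $z\in\cP$ and a unit vector $v\in T_z\Sigma'$, let $\gamma$ be the geodesic with initial velocity $v$. Let $\tau=\tau(z,v)$ be the supremum of those $s$ for which $\gamma$ is defined on $[0,s]$, stays in $\{\cD>8L\}$, and satisfies $d(\gamma(s))=s$. Let $U$ be the union of the open segments $\gamma((0,\tau))$.

Because they minimize the distance to $\cP$, these segments are pairwise disjoint and contain no conjugate points. Their endpoints form a null set. So $U$ contains almost every point $y$ as above.

In the coordinates $(z,v,s)$, the area element of $U$ is $j\,ds\,dv$, where $j>0$ on $(0,\tau)$ and
\[
 j''=-Kj,\qquad j(0)=0,\qquad j'(0)=1 .
\]
Hence $j(s)\leq s+\int_0^s(s-s')K_-j\,ds'$. Integrating once more gives
\[
 \int_0^{\min\{r,\tau\}}j\,ds\leq\frac{r^2}2+\frac12\int_0^{\min\{r,\tau\}}(r-s)^2K_-j\,ds .
\]
By \eqref{eq:omega}, the maximum of $\omega$ along this part of $\gamma$ is at most $1.01$ times its minimum. We may thus insert the weight, integrate in $v$ and sum over $z$, to obtain
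\[
 \Theta(r)\leq1.01\Bigl(\pi r^2\sum_{z\in\cP}\omega(z)+\frac12\int_UK_-\,(r-d)_+^2\,\omega\Bigr).
\]
The lemma now follows from \eqref{eq:net}. \qed

\end{document}
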